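\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Invariant measures for BO without truncated flows]
{Invariant measures for the Benjamin-Ono equation without truncated flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deng, Tzvetkov and Visciglia that the weighted Gaussian measures attached to the $H^1$ and $H^{3/2}$ conservation laws of the periodic Benjamin-Ono equation are invariant. The proof truncates the initial data but never the dynamics.
\end{abstract}

\maketitle

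\section{Introduction}

The purpose of this note is to give a simpler proof of the main result of \cite{DTV}. It concerns real valued solutions, with zero mean, of the Benjamin-Ono equation
\begin{equation}\label{BO}
\partial_t u=X(u),\qquad X(u)=-\HH\partial_x^2u-u\partial_xu,
\end{equation}
on $\T=\R/2\pi\Z$. Here $\HH$ is the Hilbert transform, with symbol $-i\,{\rm sign}(n)$. We write $H^s_0$ for the space of real $H^s$ functions with zero mean, and $L^2_0=H^0_0$. Molinet \cite{M} showed that \eqref{BO} defines a global flow $\Phi(t)$ on $L^2_0$.

Smooth solutions conserve a sequence of energies $E_{k/2}(u)=\|u\|_{\dot H^{k/2}}^2+R_{k/2}(u)$, $k\geq0$ (see \cite{Mats,TVens}). The first four are given by $R_0=0$, $R_{1/2}(u)=\frac13\int u^3$ and
\begin{align*}
R_1(u)&=\frac34\int u^2\HH u_x+\frac18\int u^4,\\
R_{3/2}(u)&=\int \Big(c_1uu_x^2+c_2u(\HH u_x)^2+c_3u^3\HH u_x+c_4u^2\HH(uu_x)+c_5u^5\Big),
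\end{align*}
where the values of the real constants $c_1,\dots,c_5$ will play no role.

In the tradition of \cite{LRS,B,zh}, one attaches a measure to each energy. For $k\geq2$ let $\mu_{k/2}$ be the law in $L^2_0$ of
\begin{equation}\label{series}
\sum_{n\neq0}\frac{g_n}{|n|^{k/2}}\,e^{inx},\qquad g_{-n}=\overline{g_n},
\end{equation}
where the $g_n$, $n>0$, are independent, identically distributed, rotation invariant complex Gaussian variables. Let $\pi_N$ be the projector on the modes $0<|n|\leq N$ and $V_N=\pi_NL^2_0$. As usual, the variance of $g_n$ is normalized so that the law of $\pi_Nu$ is $Z_N^{-1}\exp(-\|u\|^2_{\dot H^{k/2}})\,du$, where $du$ is Lebesgue measure on $V_N$ and $Z_N$ is a constant. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $(-1,1)$, put $\chi_R=\chi(\cdot/R)$, and define
\begin{equation}\label{density}
F_{k/2,N,R}(u)=\Big(\prod_{j=0}^{k-2}\chi_R(E_{j/2}(\pi_Nu))\Big)\,
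\chi_R(E_{(k-1)/2}(\pi_Nu)-\alpha_N)\,e^{-R_{k/2}(\pi_Nu)},
\end{equation}
with $\alpha_N=c\sum_{n=1}^N1/n$ and $c$ the renormalization constant, which does not depend on $R$. By \cite[Theorem~1.1]{TVens}, for every $R>0$ there is a function $F_{k/2,R}$ such that
\begin{equation}\label{conv}
F_{k/2,N,R}\longrightarrow F_{k/2,R}\quad\hbox{in }L^q(d\mu_{k/2})\hbox{ as }N\to\infty,\qquad 1\leq q<\infty.
\end{equation}
This defines the measures $d\rho_{k/2,R}=F_{k/2,R}\,d\mu_{k/2}$.

Their invariance is due to Tzvetkov and Visciglia \cite{TVimrn,TVjmpa} when $k\geq4$. The analogous measure for $k=1$ was constructed in \cite{tz} and shown to be invariant by Deng \cite{Deng}. The cases $k=2,3$ are the subject of \cite{DTV} and of this note.

\begin{thm}[Deng, Tzvetkov and Visciglia]\label{main}
Let $k\in\{2,3\}$ and $R>0$. For every $t\in\R$ and every Borel set $A\subset L^2_0$ we have
$$\rho_{k/2,R}(\Phi(t)A)=\rho_{k/2,R}(A).$$
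\end{thm}

Borel subsets of $H^s_0$, $s\geq0$, are Borel in $L^2_0$. The statement therefore covers the phase spaces $H^{1/2-\sigma}$ and $H^{1-\sigma}$ used in \cite{DTV}.

The proof in \cite{DTV} approximates \eqref{BO} by truncated equations, and has to overcome two obstacles. The first is the convergence of the truncated flows at low regularity. It is obtained by smoothing the frequency cut-off, building a gauge transform for the truncated equation, and running a bootstrap in Bourgain spaces. The second is that truncation destroys the conservation of $E_1$ and $E_{3/2}$. With a smoothed cut-off, this leads to modified energies, modified measures, a double limit, and a case analysis of Gaussian sums of degree four to six. Estimates on truncated flows are also used in the later works \cite{CLO,LPSV} on related equations. The Birkhoff coordinates of \cite{GK} have been used in \cite{Tz2} to construct invariant measures of a different kind; we do not need them.

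We avoid the first obstacle by applying the \emph{exact} flow to the truncated data $\pi_Nu$ and differentiating the resulting characteristic functional in time. On $V_N$, the field $X$ is the difference of a divergence free field tangent to $V_N$ and the residual
\begin{equation}\label{res}
r_N(u)=\pi_{>N}(uu_x),
\end{equation}
where $\pi_{>N}$ is the projector on the modes $|n|>N$. The tangent part is handled by one integration by parts in $V_N$. The residual is small in $H^{-1}$, and this suffices: the flow of \cite{M} is Lipschitz in $L^2$ and symplectic, so by duality its differential is bounded in $H^{-1}$. We are thus free to keep the sharp projector $\pi_N$. The second obstacle then reduces, by the Cauchy-Schwarz inequality, to computing the second moment of $\|r_N\|_{L^2}$.

Apart from the classical theory of smooth solutions, we quote only the two results that give a meaning to Theorem~\ref{main}. One is \eqref{conv}, which defines the measures. The other is the well-posedness theorem of \cite{M}, which defines the flow and includes its Lipschitz continuity; it is stated in \eqref{lip} below. Both are also inputs of \cite{DTV}. The proof in \cite{M} does use a gauge transform, and what we remove is the need to develop such a theory for truncated equations. No estimate from \cite{DTV,Deng,TVimrn,TVjmpa} is used.

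Several ideas are borrowed. Estimating the energy defect on the initial distribution, and not along trajectories, is the idea of \cite{TVimrn}. The decay of this defect for sharp projectors was proved in \cite{TVjmpa}, by multilinear orthogonality arguments. The cancellations of Section~\ref{sec:alg} go back to \cite{zh,TVens,TVjmpa}; in particular \eqref{D2} is in \cite[Section~4]{TVjmpa}. Testing against observables transported by the flow is the classical duality method for the Liouville equation; see \cite{AL,AFS} for other uses of that equation in infinite dimensions. The conservation of the symplectic form by linearized flows is classical as well (see \cite{Kuksin}). Our contribution is to combine these with the Lipschitz bound of \cite{M} so that no approximate dynamics is needed, and to shorten the Gaussian estimates.

Throughout, $\la f,g\ra=\int fg=\int_0^{2\pi}fg\,dx$ and $H_0^\infty=\bigcap_sH^s_0$. The operator $\partial_x^{-1}$ gives the primitive with zero mean, and $dG(u)h$ is the derivative of $G$ at $u$ in the direction $h$. Implicit constants never depend on $N$, and $N\geq3$.

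\section{Deterministic theory}\label{sec:det}

For $\phi\in H^\infty_0$ we consider the observable
\begin{equation}\label{ft}
f_t(u)=\exp\big(i\la\Phi(t)u,\phi\ra\big).
\end{equation}
This section is devoted to the following properties of $f_t$.

\begin{prop}\label{det}
For $u\in H_0^\infty$, the derivative $df_t(u)h$ exists for all $h\in H^\infty_0$ and is linear in $h$. The map $(t,u)\mapsto f_t(u)$ is $C^1$ on $\R\times V_N$ for each $N$, and
\begin{equation}\label{transport}
\partial_tf_t(u)=df_t(u)X(u).
\end{equation}
Moreover, for all $M,T>0$ there is $C=C(M,T,\phi)$ such that
\begin{equation}\label{weak}
|df_t(u)h|\leq C\|\partial_x^{-1}h\|_{L^2}\qquad\hbox{for }u,h\in H^\infty_0,\ \|u\|_{L^2}\leq M,\ |t|\leq T.
\end{equation}
\end{prop}

\subsection{The flow}
We recall what is needed about the Cauchy problem. For $u\in H^\infty_0$ the solution $\Phi(t)u$ is global and smooth, conserves the energies $E_{j/2}$, and depends continuously on $u$ in $H^m$, $m\geq2$, locally uniformly in time \cite{ABFS}. By \cite[Theorem~1.1]{M}, these maps extend to a group $\Phi(t)$ on $L^2_0$, and for all $M,T>0$ there is $\Lambda=\Lambda(M,T)$ with
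\begin{equation}\label{lip}
\sup_{|t|\leq T}\|\Phi(t)u-\Phi(t)v\|_{L^2}\leq\Lambda\|u-v\|_{L^2}
\qquad\hbox{if }\|u\|_{L^2},\|v\|_{L^2}\leq M+1.
\end{equation}
(In \cite{M} the nonlinearity has the opposite sign and $t\geq0$. The substitutions $u\mapsto-u$ and $u(t,x)\mapsto u(-t,-x)$ give the form stated here.)

\subsection{The linearized equation}
Let $a(t,x)$ be real and smooth. By the usual energy method, the linear equation
\begin{equation}\label{lin}
\partial_th+\partial_x(\HH h_x+ah)=0
\end{equation}
has a unique global smooth solution for data in $H^\infty_0$, and this solution has zero mean. If a source $b$ is added on the right of \eqref{lin}, then for integers $m\geq0$
\begin{equation}\label{energy}
\Big|\frac d{dt}\|h\|_{H^m}\Big|\leq C_m\|a\|_{C^{m+1}}\|h\|_{H^m}+\|b\|_{H^m}.
\end{equation}
For $u,h\in H^\infty_0$, let $L(t,u)h$ be the solution of \eqref{lin} with coefficient $a(t)=\Phi(t)u$ and with value $h$ at time $0$.

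\begin{lem}\label{diff}
Let $h\in H^\infty_0$. The map $(t,u)\mapsto L(t,u)h$ is continuous from $\R\times H^\infty_0$ to $L^2$. For $u\in H_0^\infty$ we have, in $L^2$,
\begin{equation}\label{dPhi}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\Phi(t)(u+\varepsilon h)=L(t,u)h,
\qquad
\partial_t\Phi(t)u=L(t,u)X(u).
\end{equation}
If $\|u\|_{L^2}\leq M$ and $|t|\leq T$, then $\|L(t,u)h\|_{L^2}\leq\Lambda\|h\|_{L^2}$.
\end{lem}

\begin{proof}
Let $h_1,h_2$ solve \eqref{lin} with coefficients $a_1,a_2$ and the same initial value $h$. Their difference solves the equation with coefficient $a_1$ and source $\partial_x((a_2-a_1)h_2)$. We apply \eqref{energy} to $h_2$ with $m=1$ and to $h_1-h_2$ with $m=0$. This shows that $h_2\to h_1$ in $C([-T,T];L^2)$ when $a_2\to a_1$ in $C([-T,T];H^3)$, which gives the continuity claim.

The quotient $\varepsilon^{-1}(\Phi(t)(u+\varepsilon h)-\Phi(t)u)$ solves \eqref{lin} with initial value $h$ and coefficient $\frac12(\Phi(t)(u+\varepsilon h)+\Phi(t)u)$. Letting $\varepsilon\to0$ gives the first identity in \eqref{dPhi}, and then \eqref{lip} gives the $L^2$ bound. For the second identity, differentiate \eqref{BO} in time: $\partial_t\Phi(t)u$ solves \eqref{lin} with $a(t)=\Phi(t)u$ and initial value $X(u)$.
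\end{proof}

\begin{lem}\label{sympl}
If $h,\tilde h$ are smooth solutions of \eqref{lin} with zero mean and the same coefficient $a$, then $\la h,\partial_x^{-1}\tilde h\ra$ is independent of time.
\end{lem}

\begin{proof}
The operator $S=\HH\partial_x+a$ is symmetric, and \eqref{lin} reads $\partial_th=-\partial_xSh$. Since $\partial_x^{-1}$ is skew-symmetric,
$$\frac d{dt}\la h,\partial_x^{-1}\tilde h\ra
=\la\partial_th,\partial_x^{-1}\tilde h\ra-\la\partial_x^{-1}h,\partial_t\tilde h\ra
=\la Sh,\tilde h\ra-\la h,S\tilde h\ra=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
By Lemma~\ref{diff} we have $df_t(u)h=if_t(u)\la L(t,u)h,\phi\ra$, and every claim except \eqref{weak} follows from that lemma. To prove \eqref{weak}, fix $t$ and set
$$\tilde h(\tau)=L(\tau-t,\Phi(t)u)\phi_x.$$
This is the solution of \eqref{lin} with coefficient $a(\tau)=\Phi(\tau)u$ that equals $\phi_x$ at $\tau=t$. Since $\|\Phi(t)u\|_{L^2}=\|u\|_{L^2}\leq M$, Lemma~\ref{diff} gives $\|\tilde h(0)\|_{L^2}\leq\Lambda\|\phi_x\|_{L^2}$. Comparing the times $t$ and $0$ in Lemma~\ref{sympl}, we obtain
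$$|\la L(t,u)h,\phi\ra|=|\la h,\partial_x^{-1}\tilde h(0)\ra|
\leq\Lambda\|\phi_x\|_{L^2}\|\partial_x^{-1}h\|_{L^2}.\qedhere$$
\end{proof}

\section{Some algebraic identities}\label{sec:alg}

Let $X_N=\pi_NX$, viewed as a vector field on $V_N$. By \eqref{res},
\begin{equation}\label{split}
X(u)=X_N(u)-r_N(u),\qquad u\in V_N.
\end{equation}
We define the energy defects by $D_{j,N}(u)=dE_{j/2}(u)X_N(u)$.

\begin{prop}\label{alg}
The field $X_N$ is divergence free on $V_N$. For $u\in V_N$ we have $D_{0,N}(u)=D_{1,N}(u)=0$ and
\begin{gather}
D_{2,N}(u)=\tfrac12\la u^3,r_N(u)\ra,\label{D2}\\
|D_{2,N}(u)|+|D_{3,N}(u)|\lesssim(1+\|u_x\|_{L^4})^4\,\|r_N(u)\|_{L^2}.\label{D3}
\end{gather}
\end{prop}

\begin{proof}
The Jacobian of $X_N$ at $u$ is the product of the skew-symmetric operator $-\partial_x$ and the symmetric operator $\pi_N(\HH\partial_x+u)$ on $V_N$. Hence its trace is zero.

Write $r=r_N(u)$. Conservation of $E_{j/2}$ means that $dE_{j/2}(u)X(u)=0$. Also, $u$ and $r$ have disjoint Fourier supports, so the quadratic part of $E_{j/2}$ has zero derivative in the direction $r$. By \eqref{split},
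$$D_{j,N}(u)=dR_{j/2}(u)r.$$
Thus $D_{0,N}=0$ and $D_{1,N}=\la u^2,r\ra=\frac12\la\pi_{>N}(u^2),\partial_x\pi_{>N}(u^2)\ra=0$.

If $|a|,|b|\leq N<|a+b|$, then $b$ and $a+b$ have the same sign. Therefore
\begin{equation}\label{sign}
\pi_{>N}(u\HH u_x)=\HH\pi_{>N}(uu_x)=\HH r.
\end{equation}
Recall that $\HH$ and $\partial_x$ are skew-symmetric, and that $\HH\partial_x$ is symmetric. By \eqref{sign},
$$d\Big(\int u^2\HH u_x\Big)r=2\la u\HH u_x,r\ra+2\la\HH(uu_x),r\ra=4\la\HH r,r\ra=0,$$
which proves \eqref{D2}.

In the cubic part of $R_{3/2}$, the terms in which a derivative falls on $r$ vanish:
$$\la uu_x,r_x\ra=\la r,r_x\ra=0,\qquad\la u\HH u_x,\HH r_x\ra=\la\HH r,\partial_x\HH r\ra=0.$$
In the quartic part we move $\HH\partial_x$ to the other factor. We find $D_{3,N}(u)=\la P,r\ra$, where
$$P=c_1u_x^2+c_2(\HH u_x)^2+3c_3\big(u^2\HH u_x+\HH(u^2u_x)\big)+4c_4u\HH(uu_x)+5c_5u^4.$$
Now $\HH$ is bounded on $L^2$ and $L^4$, and $\|u\|_{L^\infty}\lesssim\|u_x\|_{L^4}$ because $u$ has zero mean. Hence $\|P\|_{L^2}+\|u^3\|_{L^2}\lesssim(1+\|u_x\|_{L^4})^4$, and \eqref{D3} follows.
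\end{proof}

\section{Gaussian bounds with respect to $d\mu_1$ and $d\mu_{3/2}$}\label{sec:gauss}

In this section $u$ has law $\mu_{k/2}$, $u_N=\pi_Nu$, and $\mathbb E$ denotes expectation. We prove that the energy defects are small on average.

\begin{prop}\label{gauss}
For $k\in\{2,3\}$ and $0\leq j\leq k$ we have
$$\|D_{j,N}(u_N)\|_{L^{4/3}(d\mu_{k/2})}\lesssim N^{-1/2}\ln^2N.$$
\end{prop}

The main point is the size of the residual.

\begin{lem}\label{residual}
We have
$$\mathbb E\|r_N(u_N)\|_{L^2}^2\lesssim
\begin{cases}\ln N&\hbox{if }k=2,\\ N^{-1}&\hbox{if }k=3.\end{cases}$$
\end{lem}

\begin{proof}
The function $r_N(u_N)=\frac12\partial_x\pi_{>N}(u_N^2)$ is real, with spectrum in $N<|n|\leq2N$. For $N<n\leq2N$ its $n$-th Fourier coefficient is
$$\frac{in}2\sum_{\substack{a+b=n\\1\leq a,b\leq N}}\frac{g_ag_b}{(ab)^{k/2}}.$$
For fixed $n$, distinct pairs $a\leq b$ with sum $n$ have no index in common. So the corresponding products $g_ag_b$ are independent, and they are centered. Consequently
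$$\mathbb E\|r_N(u_N)\|_{L^2}^2\lesssim N^2\sum_{\substack{1\leq a\leq b\leq N\\a+b>N}}\frac1{a^kb^k}
\lesssim N^{2-k}\sum_{a=1}^Na^{1-k}.$$
In the last step we used that $b>N/2$ and that, for a given $a$, at most $a$ values of $b$ occur.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
If $Y(x)$ is a centered Gaussian field with variance at most $\sigma^2$ at each point, then
\begin{equation}\label{moments}
\big(\mathbb E\|Y\|_{L^p}^q\big)^{1/q}\leq C_{p,q}\,\sigma,\qquad1\leq p,q<\infty.
\end{equation}
Indeed, by H\"older's inequality we may replace both exponents by $\max(p,q)$, and then apply Fubini's theorem. By Proposition~\ref{alg}, only $j\geq2$ needs to be considered.

Let $k=2$ and $K=\lfloor N/3\rfloor$. Since $u_K^3$ has frequencies at most $N$, it is orthogonal to $r_N(u_N)$. So \eqref{D2} gives
$$|D_{2,N}(u_N)|\lesssim\|r_N(u_N)\|_{L^2}\cdot\|u_N-u_K\|_{L^6}\big(\|u_N\|_{L^6}+\|u_K\|_{L^6}\big)^2.$$
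The variance of $u_N(x)-u_K(x)$ is $O(1/N)$, and those of $u_N(x)$ and $u_K(x)$ are $O(1)$. By \eqref{moments}, the factor multiplying $\|r_N(u_N)\|_{L^2}$ is $O(N^{-1/2})$ in $L^4(d\mu_1)$. Lemma~\ref{residual} and H\"older's inequality, with $\frac34=\frac12+\frac14$, give the bound $N^{-1/2}\ln^{1/2}N$.

Let $k=3$. The variance of $\partial_xu_N(x)$ is $O(\ln N)$, so $(1+\|\partial_xu_N\|_{L^4})^4$ is $O(\ln^2N)$ in $L^4(d\mu_{3/2})$. We conclude in the same way from \eqref{D3} and Lemma~\ref{residual}.
\end{proof}

\section{Almost invariance of $F_{k/2,N,R}\,d\mu_{k/2}$}\label{sec:almost}

We now combine the three preceding sections. Recall that $f_t$ is defined by \eqref{ft}.

\begin{prop}\label{almost}
Let $k\in\{2,3\}$, $R,T>0$ and $\phi\in H_0^\infty$, and set
$$I_N(t)=\int f_t(\pi_Nu)\,F_{k/2,N,R}(u)\,d\mu_{k/2}(u).$$
Then $\sup_{|t|\leq T}|I_N'(t)|\leq CN^{-1/2}\ln^2N$, with $C$ independent of $N$.
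\end{prop}

\begin{proof}
For $u\in V_N$ put
$$W_R(u)=Z_N^{-1}\Big(\prod_{j=0}^{k-2}\chi_R(E_{j/2}(u))\Big)\chi_R(E_{(k-1)/2}(u)-\alpha_N)\,e^{-E_{k/2}(u)}.$$
By \eqref{density}, the image of $F_{k/2,N,R}\,d\mu_{k/2}$ under $\pi_N$ is $W_R\,du$. Thus $I_N(t)=\int_{V_N}f_tW_R\,du$.

Choose $\tilde R$ such that $\chi_R$ is supported in $(-\tilde R,\tilde R)$. The function $W_R$ is smooth. Because of the factor $\chi_R(E_0)$, it is supported in the ball $\|u\|_{L^2}^2\leq\tilde R$. Since $\chi_{\tilde R}=1$ on $(-\tilde R,\tilde R)$, we have $|\chi_R|+|\chi_R'|\lesssim|\chi_{\tilde R}|$. The chain rule then gives
\begin{equation}\label{dW}
|W_R|\lesssim|W_{\tilde R}|,\qquad|dW_R(u)X_N(u)|\lesssim|W_{\tilde R}(u)|\sum_{j=0}^k|D_{j,N}(u)|.
\end{equation}

By Proposition~\ref{det} we may differentiate under the integral. We use \eqref{transport} and \eqref{split}, and then integrate by parts in $V_N$, where $X_N$ is divergence free:
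\begin{align*}
I_N'(t)&=\int_{V_N}\big(df_t(u)X_N(u)-df_t(u)r_N(u)\big)W_R(u)\,du\\
&=-\int_{V_N}f_t(u)\,dW_R(u)X_N(u)\,du-\int_{V_N}\big(df_t(u)r_N(u)\big)W_R(u)\,du.
\end{align*}
In the first integral $|f_t|=1$. In the second, \eqref{weak} with $M=\tilde R^{1/2}$ yields
$$|df_t(u)r_N(u)|\lesssim\|\partial_x^{-1}r_N(u)\|_{L^2}\leq N^{-1}\|r_N(u)\|_{L^2}.$$
Together with \eqref{dW}, this gives for $|t|\leq T$
$$|I_N'(t)|\lesssim\int\Big(\sum_{j=0}^k|D_{j,N}(\pi_Nu)|+N^{-1}\|r_N(\pi_Nu)\|_{L^2}\Big)|F_{k/2,N,\tilde R}(u)|\,d\mu_{k/2}(u).$$
By Proposition~\ref{gauss} and Lemma~\ref{residual}, the expression in parentheses is $O(N^{-1/2}\ln^2N)$ in $L^{4/3}(d\mu_{k/2})$. By \eqref{conv}, applied with $\tilde R$ in place of $R$, the functions $F_{k/2,N,\tilde R}$ are bounded in $L^4(d\mu_{k/2})$. H\"older's inequality completes the proof.
\end{proof}

\section{Invariance of $d\rho_{1,R}$ and $d\rho_{3/2,R}$}

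It remains to let $N$ tend to infinity.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\rho=\rho_{k/2,R}$, and fix $t\in\R$ and $\phi\in H^\infty_0$. By \eqref{lip}, the bounded function $f_t$ is continuous on $L^2_0$, so $f_t(\pi_Nu)\to f_t(u)$ for every $u\in L^2_0$. By \eqref{conv} with $q=1$ and dominated convergence, $I_N(t)\to\int f_t\,d\rho$. Likewise $I_N(0)\to\int f_0\,d\rho$. Proposition~\ref{almost} shows that $I_N(t)-I_N(0)\to0$, and hence
$$\int e^{i\la\Phi(t)u,\phi\ra}\,d\rho(u)=\int e^{i\la u,\phi\ra}\,d\rho(u).$$
Taking $\phi\in V_N$, we see that the finite measures $\Phi(t)_*\rho$ and $\rho$ have the same image under $\pi_N$, for every $N$. The cylinder sets form an algebra that generates the Borel $\sigma$-algebra of $L^2_0$, so $\Phi(t)_*\rho=\rho$. This holds for every $t$, and $\Phi(t)A=\Phi(-t)^{-1}A$. Therefore $\rho(\Phi(t)A)=\rho(A)$ for every Borel set $A\subset L^2_0$.
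\end{proof}

\end{document}
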